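\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem*{mainc}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\WP{\mathbb{WP}}
\def\scrO{\mathcal{O}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\B{\mathfrak{B}}
\def\hM{\widehat{\mathcal{M}}}
\def\hB{\widehat{\mathfrak{B}}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\git{/\!\!/}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
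\def\ad{\operatorname{ad}}
\def\Lie{\operatorname{Lie}}

\title{Principal Bundles Over Elliptic Orbifolds\\
and the Parabolic Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $E$ be a complex elliptic curve on which the cyclic group $\mu_m$ acts
faithfully, fixing the origin, and let $X=[E/\mu_m]$. Thus $X$ is either $E$
itself or, for $m=2,3,4,6$, a projective line with orbifold points of orders
$(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. These are all the compact
orbifold curves of Euler characteristic zero. Let $\G$ be a semisimple group
scheme over $X$ whose fiber $G$ is simple and simply connected. It may be
twisted by arbitrary automorphisms of $G$, inner or outer. Fix a connected
component $\B$ of the stack of $\G$-bundles which contains a semistable bundle,
and let $\M$ be the moduli space of semistable bundles in $\B$. Our purpose is
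to determine $\M$.

Suppose first that $m=1$ and that $\G$ is an inner form. Then $\M$ is one of the
moduli spaces studied by Friedman and Morgan in \cite{FM}, their class $c$ being
recorded by the twist (see \cite[\S1.5]{FM}). They start from an unstable bundle
$\eta$ and deform it inside the parabolic subgroup opposite to its
Harder-Narasimhan parabolic. These deformations form an affine space with a
$\Cee^*$-action, and so give a weighted projective space $\WP(\eta)$. When
$\eta$ is minimally unstable, all the nontrivial ones are semistable, and there
is a morphism $\Psi\colon\WP(\eta)\to\M$. The main theorem of \cite{FM} says
that $\Psi$ is an isomorphism. The construction makes sense for every $X$ and
$\G$ as above, and we prove the following.

\begin{main} Let $X$, $\G$ and $\B$ be as above.
\begin{enumerate}
\item[\rm (i)] For every minimally unstable $\eta$ in $\B$, the morphism
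$\Psi\colon\WP(\eta)\to\M$ is finite and surjective. If $m=1$, it is an
isomorphism.
\item[\rm (ii)] For all $m$, there is a minimally unstable $\eta$ in $\B$ for
which $\Psi$ is an isomorphism.
\item[\rm (iii)] If $\Theta$ is the indivisible root of the determinant line
bundle, then $\bigoplus_{k\geq0}H^0(\B^{ss};\Theta^k)$ is a polynomial ring.
\end{enumerate}
Moreover, {\rm (ii)} holds over every algebraically closed field whose
characteristic does not divide $m$.
\end{main}

\begin{mainc} The space $\M$ is a weighted projective space. In particular, let
$\Pi$ be an orientation preserving crystallographic group of the plane, and let
$K$ be a compact, simple and simply connected Lie group. Then every connected
component of $\Hom(\Pi,K)/K$ is homeomorphic to a weighted projective space.
\end{mainc}

The second statement is the translation of the first by the theorem of
Narasimhan-Seshadri and Ramanathan \cite{Ra}, in its equivariant form
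(cf.\ \cite{BaSe}), with $X=[\Cee/\Pi]$. The weights are read off from $\eta$ by
Riemann-Roch. We do not give a formula for them in terms of Dynkin diagrams.

The theorem is sharp in two respects, as we show in \S\ref{examples}. First, one
cannot allow an arbitrary minimally unstable bundle in (ii). For $m=2$ and a
form of $Sp(6)$, there is one with $\WP(\eta)=\Pee(1,1,2,2)$, although
$\M=\Pee^3$. Second, the class of curves cannot be enlarged. On every orbifold
curve of negative Euler characteristic some $\M$ is not a weighted projective
space, while on a quotient of $\Pee^1$ each $\M$ is a point.

For $m=1$ and constant $\G$ the corollary is the theorem of Looijenga \cite{Loo}
and Bernshtein-Shvartsman \cite{BS}. The parabolic construction comes from
\cite{FMW,FM}; see also \cite{HS}, and \cite{MW} for an approach through loop
groups. For constant $\G$, it was extended to Weierstrass fibrations in
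\cite{FMIII}, and Davis \cite{Davis} refined the isomorphism to affine cones and
proved it in all characteristics. Fr\u{a}\c{t}il\u{a} \cite{Fr} describes the
moduli spaces on $E$, in every degree and characteristic, as quotients of
abelian varieties. All of this work has $m=1$. For $m>1$, the closest results
that we know concern vector bundles. They are stated in terms of tubular
algebras, and give projective spaces and their products \cite{DL,Bob}. In
another direction, Rains \cite{Rains} has shown, by classification, that the
quotient of a complex abelian variety by an irreducible crystallographic
reflection group is a weighted projective space. We use neither his theorem nor
a presentation of $\M$ as such a quotient.

In \cite{FM} the degree of $\Psi$ is found by computing two volumes. We argue
instead that the cone over $\M$ is simply connected in codimension one, so that
only the ramification of $\Psi$ matters. This is suggested by
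\cite[\S4.5]{FM} and by Panyushev's argument for reflection groups \cite{Pan}.
For $m>1$ there are two sources of ramification. Locally, the map from bundles
to $\M$ is the quotient map of one of Vinberg's graded Lie algebras, and the
preimage of a divisor can have multiple components. We avoid them by using
Kostant sections and the Picard group of $\B$. There can also be branch divisors
which move with $\eta$. We show that these come from reflections, and that for
the least unstable choice of $\eta$ the reflections act trivially on
$\WP(\eta)$.

Section 1 gathers what we need about semistable bundles. Section 2 sets up the
parabolic construction and proves that $\Psi$ is surjective. Section 3 deals
with the multiple components, and Section 4 with the moving branch divisors. In
Section 5 we choose $\eta$, finish the proof, pass to positive characteristic,
and give the two examples.

\section{Preliminaries}

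\subsection{Notation}

We work over $\Cee$, except in \S\ref{charp}. Objects over $X$ are
$\mu_m$-equivariant objects over $E$. Degrees, slopes, semistability and
Harder-Narasimhan filtrations of vector bundles refer to $E$. Let $\omega$ be the
canonical bundle of $X$ and let $w$ be a flat coordinate on $E$. Trivializing
$\omega$ on $E$ by $dw$, we have for every vector bundle $V$ on $X$ the
eigenspace decomposition
\begin{equation}\label{eigen}
H^i(E;V)=\bigoplus_{j\in\Zee/m\Zee}H^i(X;V\otimes\omega^j).
\end{equation}

A bundle, i.e.\ a torsor, $\xi$ under a reductive group scheme is
\textsl{semistable} if $\ad\xi$ is semistable. The stack of bundles is smooth,
so its connected components are irreducible. Its cotangent space at $\xi$ is
$H^0(X;\ad\xi\otimes\omega)$. Let $\Aut_E\xi$ be the group of all automorphisms
of $\xi$ over $E$, equivariant or not. Its Lie algebra is graded by
(\ref{eigen}), and the cotangent space is the part of degree one. A semisimple
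cotangent vector therefore generates a torus in $\Aut_E\xi$ which is normalized
by $\mu_m$.

The \textsl{determinant line bundle} on $\B$ is
$\D=\det R\Gamma(E;\ad\xi)^{-1}$. We use good moduli spaces in the sense of
\cite{Alper}. The following standard lemma will also be needed for auxiliary
curves.

\begin{lemma}\label{moduli} Let a finite group $\Gamma$ act on a smooth
projective curve $Y$. Let $\B'$ be a component of the stack of bundles under a
semisimple group scheme on $[Y/\Gamma]$, and let
$\D'=\det R\Gamma(Y;\ad\xi)^{-1}$. The semistable locus of $\B'$ has a normal
quasiprojective good moduli space, and a power of $\D'$ descends to an ample line
bundle on it. Sections of positive powers of $\D'$ vanish at all unstable
bundles.
\end{lemma}
\begin{proof} Consider the map $\xi\mapsto\ad\xi$ to the stack of vector bundles
on $Y$ with fixed determinant. It has three steps. Passing to the adjoint group
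is, over a union of components, a torsor under the finite stack of torsors for
the center. Forgetting the reduction to the adjoint group is an affine morphism,
since the quotient of a special linear group by a reductive subgroup is affine.
Forgetting the action of $\Gamma$ is also affine. So the map is cohomologically
affine, and the good moduli space exists and is affine of finite type over that
of vector bundles. The last statement is the easy direction of the
Hilbert-Mumford criterion, applied to the Harder-Narasimhan reduction.
\end{proof}

We write $\rho\colon\B^{ss}\to\M$ for the moduli map and put $n=\dim\M$. We use
Luna's slice theorem in the form given in \cite{AHR}. If a smooth stack with
affine diagonal has a good moduli space, and a closed point has stabilizer $H$ and
tangent space $V$, then $H$ is reductive and, \'etale locally on the moduli
space, the moduli map is $[V/H]\to V\git H$.

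\subsection{Parahoric torsors}\label{parahoric}

After an inner twist of $\G$ we may assume that $\B$ contains the trivial bundle.
Let $C=E/\mu_m$. Formally near a point of $E$ over a branch point $x\in C$, the
group scheme $\G$ is constant, and the stabilizer acts through an automorphism of
$G$. Its fixed group $G_x$ is connected and reductive \cite{St2}. The invariant
sections of $\G$ form a parahoric group scheme over $C$, whose torsors are the
$\G$-bundles which are trivial locally over $C$ \cite{BaSe,PR}. They form an open
and closed substack.

We use three theorems of Heinloth \cite[Theorems 1--3]{He}. This substack is
connected, and so equals $\B$. The affine Grassmannian at a general point of $C$,
which is ind-projective, maps onto $\B$. Finally there is an exact sequence
\begin{equation}\label{pic}
0\to\prod_x X^*(G_x)\to\Pic\B\to\Zee\to0,
\end{equation}
where $X^*$ denotes the character group and the last map, the central charge, is
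proportional to the degree on the affine Grassmannian. Thus $\Pic\B$ is free of
finite rank. The bundle $\D$ is ample on the affine flag variety at each point of
$C$, since it is pulled back from a Grassmannian of lattices. We let $\Theta$ be
the indivisible line bundle of which $\D$ is a positive power.

\begin{lemma}\label{sc} The stack $\B$ is simply connected and contains unstable
bundles.
\end{lemma}
\begin{proof} As in \cite{AB}, the underlying analytic stack is the quotient of
the affine space of invariant $(0,1)$-connections by the group of invariant
$C^\infty$ sections of $\G$. We must see that this group is connected. Take an
invariant cell decomposition of $E$ in which the cells of positive dimension are
permuted freely. The obstructions to deforming a section to the identity lie in
$\pi_0(G_x)$, $\pi_1(G)$ and $\pi_2(G)$, which vanish. If all bundles were
semistable, then Schubert varieties of arbitrarily large dimension would map
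finitely to $\M$.
\end{proof}

\subsection{Semistable bundles and graded Lie algebras}\label{graded}

By Atiyah's classification \cite{At}, a semistable vector bundle of degree zero
on $E$ has a unique presentation $\bar\partial=\bar\partial_0+N\,d\bar w$, where
$\bar\partial_0$ defines a direct sum of line bundles of degree zero and $N$ is a
nilpotent endomorphism of that sum. The presentation is compatible with
morphisms and tensor products.

Apply this to $\ad\xi$, where $\xi$ is a semistable bundle under any reductive
group scheme on $X$. Then $N$ is a derivation which kills the center, hence is
inner, and $N\,d\bar w$ is invariant by uniqueness. Subtracting it gives a bundle
$\xi_0$ on $X$. The Lie algebra
$$\fh=H^0(E;\ad\xi_0)=\bigoplus_{j\in\Zee/m\Zee}\fh_j$$
is reductive, since it is the part of degree zero for a grading of a fiber by
$\Pic^0E$. We have $H^1(X;\ad\xi_0)=\fh_{-1}\,d\bar w$. The operators
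$\bar\partial_0+v\,d\bar w$, for $v\in\fh_{-1}$, define a holomorphic family of
semistable bundles $\xi_v$ on $X$. Here $\xi=\xi_N$, and $H^0(E;\ad\xi)$ is the
centralizer $\fh^N$. Let $H_0$ be the identity component of the automorphism
group of $\xi_0$ over $X$. Its Lie algebra is $\fh_0$.

\begin{theorem}\label{vinberg} For a cyclically graded reductive Lie algebra,
$\fh_{-1}\git H_0$ is an affine space. The quotient map
$\fh_{-1}\to\fh_{-1}\git H_0$ is flat, its fiber through zero is the set of
nilpotent elements, and it has a section.
\end{theorem}

The existence of a section was conjectured by Popov. Its proof was completed by
Reeder, Levy, Yu and Gross \cite{RLYG}, after work of Kostant, Kostant-Rallis and
Levy. The rest is due to Vinberg \cite{Vin}. (The reductive case reduces at once
to the simple one.) In particular $\xi$ specializes to $\xi_0$, so closed points
of $\B^{ss}$ have $N=0$.

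Let $\nu(\xi)=\dim\fh$ be the multiplicity of $\scrO_E$ as a Jordan-H\"older
factor of $\ad\xi$. Call $\xi$ \textsl{ordinary} if $\nu(\xi)$ is minimal among
the semistable bundles in its component. This is an open condition.

\begin{lemma}\label{ordinary} If $\xi$ is ordinary, the semisimple elements of
$H^0(X;\ad\xi\otimes\omega)$ form a commutative subspace. If $\xi$ is an ordinary
point of $\B^{ss}$, this subspace contains every cotangent vector pulled back
from $\M$.
\end{lemma}
\begin{proof} Write $\fh=\fz\oplus\fs$, with $\fz$ the center and $\fs$
semisimple. For small semisimple $v\in\fh_{-1}$ we have $\nu(\xi_v)=\dim\fh^v$,
so $v$ is central. Thus $\fs_{-1}$ consists of nilpotent elements and has only
constant invariants. The same then holds for the dual representation $\fs_1$.
Hence the semisimple elements of $\fh_1^N$ form $\fz_1$. Moreover $\rho(\xi_v)$
is invariant under $H_0$, and so depends only on the component of $v$ in
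$\fz_{-1}$. A cotangent vector at $\xi_N$ which comes from $\M$ is therefore
orthogonal to $\fs_{-1}$, and lies in $\fz_1$.
\end{proof}

Fix a smooth dense open set $\M^\circ\subseteq\M$ over which $\rho$ is smooth and
all bundles are ordinary. It will be shrunk once more in \S\ref{cone}.

\section{Unstable bundles and the parabolic construction}

\subsection{The affine space}\label{affine}

Let $\eta\in\B$ be unstable. The Harder-Narasimhan filtration of $\ad\eta$
defines a parabolic subgroup $\mathcal P_-$ of the automorphism group scheme of
$\eta$ \cite{AB,Be}. The Lie algebra of its unipotent radical has positive slopes,
and hence no $H^1$. So $\mathcal P_-$ has a Levi subgroup $\mathcal L$ over $X$,
and we obtain a grading of Lie algebras
$$\ad\eta=\bigoplus_{k\in\Zee}\fg^k,$$
where $\fg^k$ is semistable of slope $-k\mu$ for some $\mu>0$. We normalize so
that the $k$ which occur have greatest common divisor one. The grading is given
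by a cocharacter $\lambda$ of the adjoint group, a power of which lifts to the
center of $\mathcal L$. Let $\mathcal P=\mathcal L\mathcal U$ be the opposite
parabolic. Its Lie algebra is $\fp=\fl\oplus\fu$, with $\fl=\fg^0$ and
$\fu=\bigoplus_{k>0}\fg^k$. We keep the letters $\fg,\fp,\fl,\fu$ for the twists
of these by a $\mathcal P$-bundle.

Since $H^0(E;\fu)=0$, the set $Z_E=H^1(E;\mathcal U)$ is an affine space carrying
a universal bundle, and the construction works in families
\cite[Appendix]{FM}. It is acted on by $H^0(E;\mathcal L)$, by $\mu_m$, and with
positive weights by $\lambda$. Let $T\subseteq H^0(E;\mathcal L)$ be a torus
normalized by $\mu_m$. Choosing an invariant space of generators for the
coordinate ring, as in \cite[\S4.2]{FM}, gives an isomorphism
\begin{equation}\label{linear}
Z_E\cong H^1(E;\fu),\quad\text{equivariant for $T$, $\mu_m$ and $\lambda$.}
\end{equation}
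The $\mathcal U$-bundles have no automorphisms, so
$Z=Z(\eta)=H^1(X;\mathcal U)$ is the fixed locus of $\mu_m$ in $Z_E$. It is an
affine space on which the weight $k$ occurs $-\chi(X;\fg^k)$ times. Put
$\WP(\eta)=(Z-\{0\})/\Cee^*$.

Let $\B_L$ be the open substack where all $\fg^k$ are semistable, in the component
of the stack of $\mathcal L$-bundles containing $\eta$. Let $\B_P$ be its
preimage in the stack of $\mathcal P$-bundles. Then $\B_P\to\B_L$ is smooth, its
fibers are the spaces $Z(\eta')$, and $\lambda$ contracts it to the zero section.
The morphism $\B_P\to\B$ is also smooth, since $H^1(X;\fg/\fp)=0$.

\begin{defn} The bundle $\eta$ is \textsl{minimally unstable} if every nonzero
point of $Z(\eta)$ defines a semistable $\G$-bundle. In this case
$\Psi\colon\WP(\eta)\to\M$ is the induced morphism.
\end{defn}

This is an open condition on $\B_L$, because $\WP(\eta)$ is proper. For any
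bundle $\xi$, put $\|\xi\|^2=\sum d_i^2/r_i$, where $d_i$ and $r_i$ are the
degrees and ranks of the Harder-Narasimhan quotients of $\ad\xi$. These numbers
form a discrete set.

\begin{lemma}\label{least} If $\|\eta\|$ is minimal among the unstable points of
an open substack of $\B$, then $\eta$ is minimally unstable. Minimally unstable
bundles are dense in the unstable locus, and the codimension of that locus at
such a bundle $\eta$ is $\dim Z(\eta)$.
\end{lemma}
\begin{proof} The bundle $\xi$ given by $z\in Z$ specializes to $\eta$ along the
orbit of $\lambda$. So it lies in the open substack, and its Harder-Narasimhan
polygon lies on or below that of $\eta$. If $\xi$ is unstable, the polygons agree
by minimality. Then the Harder-Narasimhan parabolics form a family over the orbit
closure. They are opposite to $\mathcal P$ at the origin, hence everywhere. Thus
the $\mathcal P$-bundle reduces to $\mathcal L$, and $z=0$. This proves the first
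statement, and density follows. For the last one, the preimage of the unstable
locus in $\B_P$ is the zero section near $\eta$.
\end{proof}

The proof also shows that our definition is the one used in \cite{FM}: all small
deformations of $\eta$ are semistable or of the same type.

\subsection{Surjectivity}\label{surjectivity}

Let $\xi$ lie over $\M^\circ$, and let
$\fc\subseteq H^0(X;\ad\xi\otimes\omega)$ be the pullback of the cotangent space
of $\M$. It has dimension $n$, and by Lemma~\ref{ordinary} it lies in the Lie
algebra of a torus of $\Aut_E\xi$. Let $Q_E$ be the smooth scheme of parabolic
reductions of $\xi$ over $E$ with $H^1(E;\fg/\fp)=0$. Its tangent spaces are the
$H^0(E;\fg/\fp)$, and the torus acts on it. The fiber $Q$ of $\B_P\to\B$ over
$\xi$ is open in the fixed locus of $\mu_m$ on $Q_E$.

A point $\sigma\in Q$ is also a point of some $Z(\eta')$, where the tangent space
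is $H^1(X;\fu)$. By Serre duality, the codifferential at $\sigma$ of the map from
$Z(\eta')$ to $\M$ is the projection
\begin{equation}\label{codiff}
\fc\to H^0(X;(\fg/\fp)\otimes\omega)\subseteq T_\sigma Q_E.
\end{equation}
This is also the infinitesimal action of $\fc$ on $Q_E$. For $\phi\in\fc$, let
$Q^\phi\subseteq Q$ be the set where the vector field $\phi$ vanishes. It depends
only on the subtorus generated by $\phi$, so there are countably many such sets.

\begin{lemma}\label{fixed} Let $\phi\neq0$ and $\sigma\in Q^\phi$. Then $Q^\phi$
is smooth at $\sigma$, and its codimension in $Q$ is
$\frac1m\deg[\phi,\fg/\fp]>0$.
\end{lemma}
\begin{proof} The set $Q^\phi$ is open in the fixed locus on $Q_E$ of the
reductive group generated by $\mu_m$ and the torus of $\phi$. So it is smooth,
with normal space $H^0(X;V)$, where $V=[\phi,\fg/\fp]$. Since $G$ is simple, a
nonzero semisimple element of $\fp$ acts nontrivially on $\fg/\fp$. Thus $V$ is a
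nonzero direct summand of $\fg/\fp$, and has positive slopes. Now $\phi$ is an
isomorphism from $V$ to $V\otimes\omega$, so (\ref{eigen}) gives
$m\,h^0(X;V)=h^0(E;V)=\deg V$.
\end{proof}

\begin{proposition}\label{surj} If $\eta$ is minimally unstable, then $\Psi$ is
finite and surjective, and its degree does not change as $\eta$ varies among the
minimally unstable points of $\B_L$. The variety $\M$ is projective, and the
unstable locus has pure codimension $n+1$.
\end{proposition}
\begin{proof} Up to sign, the weight of $\lambda$ on the fiber of $\D$ at $\eta$
is $\sum k\deg\fg^k\neq0$. Hence the ample bundle of Lemma~\ref{moduli} pulls back
to an ample bundle on $\WP(\eta)$, and $\Psi$ is finite. Since $\B_P\to\B$ is
open, we can choose $\xi$ with $Q\neq\emptyset$. By Lemma~\ref{fixed}, some
$\sigma\in Q$ lies in no $Q^\phi$ with $\phi\neq0$. There (\ref{codiff}) is
injective, so $\dim\WP(\eta)=\dim\WP(\eta')\geq n$. Thus $\Psi$ is surjective.
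Its degree is the ratio of the top self-intersections of $\D$ on $\WP(\eta)$ and
on $\M$, and the first of these depends only on weights of $\lambda$. The last
statement follows from Lemma~\ref{least}.
\end{proof}

If $n=0$, then $\WP(\eta)$ and $\M$ are points and the main theorem over $\Cee$ is
clear. \textbf{Until \S\ref{charp}, we assume that $n\geq1$.}

\section{The cone over the moduli space}

\subsection{Simple connectivity}\label{cone}

Let $\hB=\Spec\bigoplus_{k\in\Zee}\Theta^k$, a $\Cee^*$-bundle over $\B$. The
unstable locus has codimension at least two, so
$$R=H^0(\hB;\scrO)=\bigoplus_{k\geq0}H^0(\B^{ss};\Theta^k).$$
This is a finitely generated normal domain with $\operatorname{Proj}R=\M$. Let
$\hM=\Spec R$, and let $\hat\rho\colon\hB\to\hM$ be the natural map. The preimage
of the vertex is the unstable locus, and away from the vertex $\hat\rho$ is a good
moduli space. By the slice theorem and \S\ref{graded}, it is there \'etale locally
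of the form
\begin{equation}\label{model}
[(\fh_{-1}\oplus\Cee)/H]\to\big((\fh_{-1}\git H_0)\times\Cee\big)\big/(H/H_0),
\end{equation}
where $H$ has identity component $H_0$. By Theorem~\ref{vinberg} and
Proposition~\ref{surj}, $\hat\rho$ is equidimensional. In particular we can pull
back Weil divisors.

If $\eta$ is minimally unstable, a trivialization of $\Theta$ at $\eta$ extends
uniquely over $Z$. It defines a finite surjective morphism
$$\psi\colon Z\to\hM$$
which induces $\Psi$. After rescaling its grading, we regard $R$ as a graded
subring of $\Cee[Z]$.

\begin{lemma}\label{cover} The group $\Pic\hB$ is torsion free. A finite cover of
$\hM$ by a normal variety which is unramified in codimension one is an
isomorphism.
\end{lemma}
\begin{proof} The group $\Pic\hB=\Pic\B/\Zee\Theta$ is torsion free, and the
units on $\hB$ are constant. By Kummer theory $\hB$ has no nontrivial cyclic
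\'etale cover. Its fundamental group is cyclic by Lemma~\ref{sc}, so all its
finite \'etale covers are trivial. A cover $\Spec R'\to\hM$ as in the statement
pulls back to an \'etale cover of the complement of a set of codimension two in
$\hB$. By purity this cover is trivial. A section gives a homomorphism of
$R$-algebras $R'\to R$, so $R'=R$.
\end{proof}

For $A\in\Pic^0E$, the canonical section of
$\det R\Gamma(E;\ad\xi\otimes A)^{-1}\cong\D$ is an element $\vartheta_A\in R$.
These elements have no common zero on $\B^{ss}$, so $R$ is finite over the ring
that they generate. We shrink $\M^\circ$ so that, over it, $\hM\to\M$ is smooth
and the $d\vartheta_A$ span the cotangent spaces of $\hM$.

\subsection{Multiple components}

\begin{lemma}\label{reduced} For every prime divisor $\Delta$ of $\hM$, the
divisor $\hat\rho^*\Delta$ has a component of multiplicity one.
\end{lemma}
\begin{proof} Take a general point of $\Delta$. Each component of
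$\hat\rho^*\Delta$ maps onto $\Delta$ away from the vertex, and so contains the
closed point of the fiber. Thus all components are seen in the model
(\ref{model}). The Galois cover by $(\fh_{-1}\git H_0)\times\Cee$ has a single
ramification index $e$ over $\Delta$. Hence $\hat\rho^*\Delta=eD_1$ for an
effective divisor $D_1$. Restricting to the section of Theorem~\ref{vinberg}, we
see that $D_1$ has a component of multiplicity one.

Since $\hM$ has a finite cover by an affine space, a multiple of $\Delta$ is
principal. So $D_1$ is a torsion class, and by Lemma~\ref{cover} it is the divisor
of some $f\in R$. The divisor of $f$ on $\hM$ is an integral multiple of $\Delta$.
Therefore $e=1$.
\end{proof}

Only finitely many prime divisors of $\hB$ occur with multiplicity greater than
one in some $\hat\rho^*\Delta$. They are invariant under $\Cee^*$, and so their
union is the preimage of a divisor on $\B$.

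\begin{defn} Let $D$ be this reduced divisor on $\B$. Let $\B_0=\B-D$, with
preimage $\hB_0\subseteq\hB$.
\end{defn}

A function on $\hB_0$ becomes regular on $\hB$ after multiplication by a nonzero
element of $R$. So it is a rational function on $\hM$, and it has no poles by
Lemma~\ref{reduced}. Thus
\begin{equation}\label{functions}
H^0(\hB_0;\scrO)=R,\qquad H^0(\B_0;\scrO)=\Cee.
\end{equation}
If $\Pic\B$ has rank one, then every prime divisor of $\hB$ is defined by an
element of $R$, and $D$ is empty. By (\ref{pic}) this is the case when $m=1$.

\subsection{The complement of $D$}

\begin{proposition}\label{complement} Suppose that $D\neq\emptyset$. There is a
fibration $q\colon\B\to\B'$ over a smooth stack, whose fiber is a flag variety $F$
{\rm(}possibly a point{\rm)} on which $\Theta$ is ample, such that $\B_0$ is the
preimage of an open substack of the form $[V/H]$. Here $V$ is a representation of
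a reductive group $H$ with only constant invariants.
\end{proposition}
\begin{proof} We vary the parabolic weights. For a branch point $x$, let $T_x$ be
a maximal torus of $G_x$. The real span of its cocharacters is an apartment for
the group over the local field at $x$, and the parahoric subgroup of
\S\ref{parahoric} is the stabilizer of the origin. The closure $\Phi_x$ of the
facet of the origin is a simplex. It spans the space of central cocharacters of
$G_x$, which the Killing form $\kappa$ identifies with
$X^*(G_x)\otimes\mathbb{R}$. A rational point $y=(y_x)$ of $\Phi=\prod\Phi_x$
defines parahoric subgroups containing the given ones. Let $q_y\colon\B\to\B_y$
be the resulting map of stacks of torsors. It is a fibration in flag varieties,
and $\D$ is ample on the fibers.

Choose a Galois cover $Y\to C$, with group $\Gamma$, which factors through $E$ and
whose ramification index $e$ at each $x$ makes $ey_x$ integral. Pull $\G$ back to
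$Y$, and modify it at the points over $x$ by conjugating by $s^{-ey_x}$, where $s$
is a local parameter. This gives a semisimple group scheme on $[Y/\Gamma]$ whose
invariant sections are the new parahoric group scheme. Thus Lemma~\ref{moduli}
applies to $\B_y$. Put $\D_y=q_y^*\D'/\deg(Y/E)$ in $\Pic\B\otimes\mathbb{Q}$,
written additively. At each of the $|\Gamma|/e$ points over $x$, the modification
changes the part of the adjoint bundle with $T_x$-weight $\beta$ by a twist of
order $e\beta(y_x)$. Taking determinants, we find
$$\D_y=\D-m\sum_x\kappa(y_x,\cdot).$$

By (\ref{pic}), the $\D_y$ span a cone of full dimension in
$\Pic\B\otimes\mathbb{R}$ with cross-section $\Phi$. Here $\dim\Phi>0$, since
$D\neq\emptyset$. Let $y$ be interior to a codimension one face of $\Phi$, and
take a complete irreducible curve in a fiber of $q_y$ through a point outside $D$.
On this curve the classes of that face have degree zero, $\D$ has positive degree,
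and $D$ has nonnegative degree. So the class of $D$ lies in the cone. It is
nonzero by (\ref{functions}), and is therefore a positive multiple of some $\D_y$.

Let $q=q_y$ for this $y$. Then $\B_0$ is the preimage of the locus $\B'_0$ where a
section of a positive power of $\D'$ does not vanish. By Lemma~\ref{moduli},
$\B_0'$ has a quasiaffine good moduli space, which by (\ref{functions}) is a point.
The slice theorem gives $\B'_0=[V/H]$.
\end{proof}

\section{Ramification of the parabolic construction}

\subsection{The Jacobian}

Consider the open substack of $\B_P$ whose points lie over minimally unstable
points of $\B_L$ and map to $\M^\circ$. On it, (\ref{codiff}) is a map of vector
bundles of rank $n$, from the pullback of $T^*\M$ to the relative cotangent vectors
over $\B_L$ which kill the Euler field. Let $J$ be the divisor of its determinant.
The restriction of $J$ to $Z(\eta)$ is the ramification divisor of $\psi$ over
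$\M^\circ$.

\begin{lemma}\label{jacobian} The divisor $J$ is reduced, and it is empty if $m$ is
odd. At every point of $J$ there is a semisimple
$\phi\in H^0(X;\fp\otimes\omega)$ with the following property:
\begin{enumerate}
\item[$(*)$] The nonzero eigenvalues of $\phi$ on $\fu$ form one orbit under
multiplication by $\mu_m$, and each of their eigenbundles has degree $-1$.
\end{enumerate}
\end{lemma}
\begin{proof} We restrict to a fiber $Q$ as in \S\ref{surjectivity}. The support of
$J|Q$ is the union of the $Q^\phi$ with $\phi\neq0$, so $J|Q$ is a divisor. Let
$Q_1$ be a component, let $\sigma\in Q_1$ be very general, and let
$\mathfrak a\neq0$ be the kernel of (\ref{codiff}) at $\sigma$. By countability,
$Q_1\subseteq Q^\phi$ for all $\phi\in\mathfrak a$. Lemma~\ref{fixed}, for general
$\phi\in\mathfrak a$, gives $\deg[\mathfrak a,\fg/\fp]=m$. The nonzero weights of
$\mathfrak a$ on $\fg/\fp$ are permuted freely by $\mu_m$, acting by scalars, and
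each weight bundle has positive degree. So there is one orbit, and its weight
bundles have degree one. Since $\mathfrak a$ acts faithfully, it is a line
$\Cee\phi$. As $\fu$ is dual to $\fg/\fp$, this $\phi$ satisfies $(*)$ all along
$Q_1$.

For an eigenvalue $b$ of $\phi$, the eigenbundles $\fg_b$ and $\fl_b$ have degree
zero, because $\fg$ and $\fl$ are semistable. Hence $\deg\fu_b=\deg\fu_{-b}$. Thus
the orbit in $(*)$ is stable under $-1$, and $m$ is even.

Finally, take an arc $\sigma(t)$ in $Q$ through $\sigma$ with nonzero tangent
vector $s\in H^0(X;[\phi,\fg/\fp])$. Along it, the vector field $\phi$ is
$t[\phi,s]+O(t^2)$, and $[\phi,s]$ is a nonzero vector in the image of $\phi$ on
$T_\sigma Q_E$. A complement to $\Cee\phi$ in $\fc$ injects at $t=0$ into the
kernel of $\phi$. So the determinant vanishes to order exactly one. Thus every
$J|Q$ is reduced, and so is $J$.
\end{proof}

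\begin{lemma}\label{torus} Let $\eta$ be minimally unstable, and let a torus
$T\subseteq H^0(E;\mathcal L)$ fix a point $z\in Z$ which maps to $\M^\circ$. Then
$d\psi_z$ kills every vector of $T_zZ$ which lies in the sum of the nonzero weight
spaces of $T$ on $T_zZ_E$.
\end{lemma}
\begin{proof} The functions $\vartheta_A$ are defined on all of $Z_E$, and they
transform under $T$ by a common character. One of them is nonzero at $z$, so the
character is trivial. Hence each $d\vartheta_A$ kills the vector, and these forms
span the cotangent space of $\hM$.
\end{proof}

\subsection{A lemma on graded rings}

The use of the Euler field in the next proof goes back to Hochster's work on the
Zariski-Lipman conjecture \cite{Ho}.

\begin{lemma}\label{free} Let $\eta$ be minimally unstable and let $S=\Cee[Z]$.
Suppose that $S\,dR$ agrees in codimension one with a free graded submodule
$\mathcal F$ of $\Omega^1_S$, with a basis of weights $d_0,\dots,d_n$. Then $R$ is
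a polynomial ring on generators of these weights.
\end{lemma}
\begin{proof} Let $\widetilde S$ be the normalization of $S$ in a Galois closure
of its fraction field over that of $R$, with group $\Gamma$. Its spectrum is the
normalization of a component of a fiber power of $Z$ over $\hM$. So it is
positively graded, compatibly with $\Gamma$. The free module
$\widetilde{\mathcal F}=\widetilde S\otimes_S\mathcal F$ is the reflexive hull of
the pullback of $\Omega^1_R$, so $\Gamma$ acts on it. By the graded Nakayama lemma,
$\widetilde{\mathcal F}=\widetilde S\otimes V$ for a graded $\Gamma$-stable
subspace $V$.

An element of $\Gamma$ which fixes a divisor pointwise acts trivially on the fiber
of $\widetilde{\mathcal F}$ at a general point of that divisor, and hence on $V$.
Such elements generate $\Gamma$, by Lemma~\ref{cover}. Thus
$\widetilde{\mathcal F}^\Gamma=R\otimes V$. For $f\in R$ of weight $k>0$, write
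$df=\sum r_iv_i$, with $r_i\in R$ and $v_0,\dots,v_n$ a homogeneous basis of $V$.
Contraction $\iota$ with the Euler field gives $kf=\sum r_i\,\iota(v_i)$, and
$\iota(v_i)\in R$ has weight $d_i$. So these $n+1$ elements generate $R$, which has
dimension $n+1$.
\end{proof}

\subsection{The structure of $\psi$}

\begin{proposition}\label{structure} Suppose that $\B_L$ contains a minimally
unstable bundle lying in $\B_0$. For all $\eta$ in a dense open substack of $\B_L$
there are homogeneous coordinates $z_1,\dots,z_j,y_1,\dots,y_{n+1-j}$ on $Z(\eta)$
such that
$$R=\Cee[z_1^2,\dots,z_j^2,y_1,\dots,y_{n+1-j}].$$
If $j>0$, then $m$ is even, the $z_i$ have weight one, and all weights are at most
two. Each hyperplane $z_i=0$ meets the preimage of $\M^\circ$, and is the set of
points of $Z$ fixed by a semisimple $\phi_i\in H^0(X;\fl\otimes\omega)$.
\end{proposition}
\begin{proof} A general $\eta$ is minimally unstable, is ordinary as an
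$\mathcal L$-bundle, and lies in $\B_0$. Then all of $Z(\eta)$ maps to $\B_0$. Let
$\Delta$ be one of the finitely many prime divisors of $\hM$ which miss the
preimage of $\M^\circ$. Its pullback to $\hB_0$ is reduced, and $\B_P\to\B$ is
smooth. So $\psi^*\Delta$ is reduced for general $\eta$. Likewise $J|Z$ is reduced
for general $\eta$. Hence the ramification divisor of $\psi$ is reduced, and all
its components meet the preimage of $\M^\circ$.

By Lemma~\ref{ordinary}, the semisimple elements of $H^0(X;\fl\otimes\omega)$
generate a torus $T$. We use the linear structure (\ref{linear}) for $T$. At a point
$z\in J\cap Z$, the element given by Lemma~\ref{jacobian} projects to some
$\phi\in\Lie T$ which fixes $z$ and satisfies $(*)$. Every nonzero direct summand
of $\fu$ has negative degree. So each eigenbundle in $(*)$ is a single weight
bundle of $T$, and lies in a single $\fg^k$. By (\ref{eigen}), $H^1(X;[\phi,\fu])$
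is a line, and the points of $Z$ fixed by $\phi$ form a complementary hyperplane.
Both are determined by a $\mu_m$-orbit of weights of $T$, and distinct orbits give
independent summands of $Z$. We can therefore choose coordinates so that the
ramification divisor is $z_1\cdots z_j=0$, where $z_i=0$ is the fixed set of
$\phi_i$ and $\partial/\partial z_i$ spans $H^1(X;[\phi_i,\fu])$. If $j=0$, then
$\psi$ is an isomorphism by Lemma~\ref{cover}.

Suppose that $j>0$, so that $m$ is even. There is a $k>0$ such that $\phi_1$ kills
$\fg^l$ for all $l\neq0,\pm k$. Working in one fiber, let $\mathfrak i$ be the ideal
of $\fg^0$ generated by $\phi_1$. It kills the same $\fg^l$. Let $\mathfrak n^\pm$
be the subalgebra generated by $[\mathfrak i,\fg^{\pm k}]$. Then
$\mathfrak n^-\oplus\fg^0\oplus\mathfrak n^+$ is a subalgebra containing
$[\phi_1,\fg]$. The subalgebra generated by $[\phi_1,\fg]$ is normalized by the
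centralizer of $\phi_1$, so it is an ideal and equals $\fg$. It follows that $k=1$
and that $\fg^1=[\mathfrak i,\fg^1]$ generates $\fu$. Moreover
$$\fg^3=[[\mathfrak i,\fg^1],\fg^2]\subseteq
[\mathfrak i,\fg^3]+[\fg^1,[\mathfrak i,\fg^2]]=0.$$
The same argument applies to each $\phi_i$, and proves the statements about
weights.

By Lemma~\ref{torus}, $\partial f/\partial z_i$ is divisible by $z_i$ for every
$f\in R$. So $S\,dR$ lies in the free module with basis the $z_i\,dz_i$ and the
$dy_l$. The two agree in codimension one, because the ramification divisor is
$z_1\cdots z_j=0$. By Lemma~\ref{free}, $R$ is a polynomial ring whose generators
have the same weights as the $z_i^2$ and the $y_l$. These weights are at most two,
so the divisibility shows that the generators lie in $\Cee[z_i^2,y_l]$. The two
rings have the same Hilbert series, and hence are equal.
\end{proof}

\section{Proof of the main theorem}

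\subsection{Statement of the theorem}

The following says how to choose $\eta$. Together with Proposition~\ref{surj} and
the fact that $\B_0=\B$ for $m=1$, it contains the main theorem over $\Cee$.

\begin{theorem}\label{precise} The ring $R$ is a polynomial ring. Moreover:
\begin{enumerate}
\item[\rm (i)] Suppose that $\B_0$ contains unstable bundles. Then $\Psi$ is an
isomorphism whenever $\|\eta\|$ is minimal among them and $\eta\in\B_0$. If $m$ is
odd, it is an isomorphism for every minimally unstable $\eta\in\B_0$.
\item[\rm (ii)] Otherwise $\M\cong\Pee^n$, and $\Psi$ is an isomorphism for some
minimally unstable $\eta$.
\end{enumerate}
\end{theorem}

\subsection{The case where $\B_0$ contains unstable bundles}

Here $R$ is polynomial by Lemma~\ref{least} and Proposition~\ref{structure}. Since
$\M$ is normal and $\deg\Psi$ is constant, we may assume that $\eta$ is general in
$\B_L$ and use the coordinates of that proposition. If $j=0$, in particular if $m$
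is odd, we are done. So let $j>0$, and let $\|\eta\|$ be minimal. Then every point
of $\B_L$ which lies in $\B_0$ is minimally unstable.

\begin{lemma}\label{limit} Let $\scrO$ be the local ring of a point on a smooth
curve, with fraction field $K$. After a finite extension, every $K$-point of $\B_L$
lying in $\B_0$ extends to an $\scrO$-point of $\B_L$ lying in $\B_0$.
\end{lemma}
\begin{proof} First, it extends to an $\scrO$-point of $\B_0$. If $D=\emptyset$,
this follows from the ind-projectivity of the affine Grassmannian. Otherwise use
Proposition~\ref{complement}. The map $q$ is proper, and after a finite extension a
destabilizing cocharacter moves any vector of $V(K)$ into $V(\scrO)$.

Now we apply the semistable reduction theorem of \cite[\S6]{AHH}. It says that, in
a stack with a well-ordered $\Theta$-stratification in the sense of that paper, an
$\scrO$-point can be modified, after a finite extension and without changing its
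generic point, so as to lie in one stratum. The Harder-Narasimhan stratification of
$\B$ is of this kind. So is its restriction to $\B_0$, because by \S\ref{affine}
every bundle on $X$ is isomorphic to its associated graded bundle. The associated
graded bundle of the modified family is the required point of $\B_L$.
\end{proof}

We claim that $z_1$ is the only coordinate of weight one. Granting this, $R$ is the
part of even weight in $\Cee[Z]$, and $\Psi$ is an isomorphism.

Suppose instead that there is a nonzero function $x$ of weight one on
$Z'=\{z_1=0\}$. Let $T$ be the torus generated by $\phi_1$, and let $B=\Pic^0E$.
A cocharacter $\gamma$ of $T$ turns the Poincar\'e bundle into a family of
$T$-bundles on $E$ parametrized by $B$. The product of its translates under $\mu_m$
is a family of equivariant $T$-bundles. The derivative of this family is a multiple
of the invariant part of $\gamma\,d\bar w$. The representation $\Lie T$ of $\mu_m$
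is real and contains $\phi_1$ in degree $1$, so it is nonzero in degree $-1$. We can
therefore choose $\gamma$ so that the family is not constant.

The torus $T$ acts by automorphisms on all bundles in $Z'$, so we can twist them by
this family. We obtain $\eta_b\in\B_L$ for $b\in B$, with $\eta_0=\eta$, and
embeddings $Z'\subseteq Z(\eta_b)$ as the set of points fixed by $T$. Twisting
tensors the weight summands of an adjoint bundle by line bundles of degree zero.
Thus $B\times(Z'-\{0\})$ consists of semistable bundles, and the curves
$B\times\{z\}$ are not constant in $\M$. So the pullback of $\Theta$ to $B\times Z'$
comes from a line bundle $\Theta_B$ of positive degree on $B$.

For general $b$, Proposition~\ref{structure} applies to $\eta_b$, and $\psi$ is
ramified along $Z'$ by Lemma~\ref{torus}. Hence there is a unique involution $\tau$
of $Z(\eta_b)$ over $\hM$ with fixed locus $Z'$. By uniqueness it is defined over
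$\Cee(B)$. Let $\tilde x$ be the $\tau$-invariant extension of $x$ of weight one.
Its norm from $\Cee[Z(\eta_b)]$ to $R$ is a nonzero rational section of
$H^0(\B;\Theta^k)\otimes\Theta_B^{-k}$, for some $k>0$. Since $\deg\Theta_B>0$, the
norm has a pole at some point of $B$. Let $\scrO$ be the local ring there, with
fraction field $K$, and trivialize $\Theta_B$ over $\scrO$.

After a finite extension, Lemma~\ref{limit} gives a second extension $\eta'$ of
$\eta_K$ over $\scrO$, both of whose fibers are minimally unstable. Trivialize
$\Theta$ along $\eta'$. Since $\lambda$ acts on $\Theta$ with nonzero weight, we can
arrange, after a further extension, that the isomorphism $\eta'_K\cong\eta_K$
respects the trivializations. The coordinate ring $S$ of $Z(\eta')$ is a graded
polynomial ring over $\scrO$ which is finite over $R\otimes\scrO$. Thus it is the
integral closure of $R\otimes\scrO$ in $S\otimes K$, and is stable under $\tau$.
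Its part of weight one splits into eigenspaces $\scrO z\oplus S_1^+$, where $z$
defines $Z'$ over $K$.

The ring $S/zS$ is again polynomial, so it is the integral closure of the image of
$R\otimes\scrO$ in $K[Z']$. Now $x$ is integral over $R\otimes\scrO$, because the
original family $\Spec\scrO\times(Z'-\{0\})$ is semistable. Hence $x\in S/zS$, and so
$\tilde x\in S_1^+$. Its norm then lies in $R\otimes\scrO$ and has no pole. This
contradiction proves the claim, and Theorem~\ref{precise}(i).

\subsection{The remaining case}

Suppose that $\B_0\subseteq\B^{ss}$. Then $D\neq\emptyset$ by Lemma~\ref{sc}, and we
use the notation of Proposition~\ref{complement}. Identify $F$ with the fiber of $q$
over $0\in V$. The map $F\to\M$ is finite and $H$-invariant. So the identity
component $H^\circ$ acts trivially on $F$. It also acts trivially on $\Theta|F$, since
a power of $\Theta$ comes from $\M$.

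Thus $q_*\Theta^k$, for $k\geq0$, is an equivariant vector bundle on $V$ with
$H^\circ$ acting trivially on the fiber at $0$. A basis of this fiber lifts to
$H^\circ$-invariant sections. Every orbit has $0$ in its closure, so the lifts are
unique and form a basis everywhere. Hence
$$\bigoplus_{k\geq0}q_*\Theta^k=\scrO_V\otimes R_F,\qquad\text{where }
R_F=\bigoplus_{k\geq0}H^0(F;\Theta^k).$$
By (\ref{functions}), $R$ is the ring of invariants of the finite group $H/H^\circ$
in $R_F$. The product of $V$ with the punctured cone over $F$ is smooth over $\hB_0$.
By the definition of $D$, the cover $\Spec R_F\to\hM$ is therefore unramified in
codimension one, and $R=R_F$ by Lemma~\ref{cover}. In particular $\M\cong F$ is
smooth. It is an image of $\Pee^n$ by Proposition~\ref{surj}. By Lazarsfeld's
theorem \cite{La}, a smooth projective variety of positive dimension which is an
image of $\Pee^n$ is isomorphic to $\Pee^n$. Lemma~\ref{cover} then forces
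$\Theta|F=\scrO(1)$. So $R=\Cee[f_0,\dots,f_n]$, with $f_i\in H^0(\B;\Theta)$.

The $f_i$ define a map $\scrO^{n+1}\to q_*\Theta$ of vector bundles of rank $n+1$ on
$\B'$. It is invertible on $[V/H]$, but not everywhere, since the common zeros of the
$f_i$ are the unstable bundles. So it degenerates along a divisor. Its rank at a
general point of this divisor is $n$, because the unstable locus has codimension
$n+1$. At the unstable bundle above such a point, the $df_i$ span a space of
dimension at least $n$. By Lemma~\ref{least}, the same holds at some minimally
unstable $\eta$.

The $f_i$ vanish on $\B_L$, so $d\psi$ has rank at least $n$ at the origin of
$Z(\eta)$. After renumbering, there are homogeneous coordinates $x,f_1,\dots,f_n$ on
$Z(\eta)$. All the $f_i$ have the same weight, so $f_0=cx^a+\sum_{i>0}c_if_i$ with
constants $c,c_i$, and $c\neq0$ since $\psi$ is finite. Thus
$R=\Cee[x^a,f_1,\dots,f_n]$ is a Veronese subring of $\Cee[Z]$, and $\Psi$ is an
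isomorphism. This completes the proof of Theorem~\ref{precise}.

\subsection{Positive characteristic}\label{charp}

Let $\Bbbk$ be algebraically closed of characteristic $p\nmid m$, and let $X,\G,\B$
be defined over $\Bbbk$. On an elliptic curve, semistable principal bundles remain
semistable under Frobenius pullback \cite{Sun}. So their associated vector bundles
are semistable whenever the connected center acts by a character \cite{RR}. We apply
this, after an \'etale cover of $E$ on which the group is an inner form, to the Levi
quotient of Behrend's canonical parabolic \cite{Be}. It shows that our definition of
semistability is still the usual one, and that the constructions of $Z(\eta)$, $\B_L$
and $\B_P$ in \S\ref{affine} are unchanged.

With Seshadri's geometric invariant theory \cite{Se}, the proof of
Lemma~\ref{moduli} gives moduli spaces over $\Bbbk$ and over its ring of Witt
vectors $W$. They are adequate moduli spaces \cite{Alper2}, whose formation commutes
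with base change up to a universal homeomorphism.

\begin{theorem} If $\B^{ss}\neq\emptyset$, there is a minimally unstable $\eta\in\B$
for which $\Psi\colon\WP(\eta)\to\M$ is an isomorphism over $\Bbbk$.
\end{theorem}
\begin{proof} We may assume that $\B$ contains the trivial bundle. The curve $X$, its
cover $E$, and $\G$ lift to $W$, since coherent sheaves on $X$ have no $H^2$. We allow
finite extensions of $W$. Let $\widetilde\B$ be the connected component of the stack
of bundles over $W$ which contains $\B$. It is smooth over $W$, and its generic fiber
is geometrically connected, since it has a rational point. Its moduli space
$\widetilde\M$ is normal and integral. By the Lefschetz principle, our results apply
to the geometric generic fiber. Let $n$ be the dimension of the moduli space there.

An unstable bundle on the special fiber lifts to $W$ together with its grading, again
because $H^2$ vanishes. The codimension of its Harder-Narasimhan stratum is
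$-\chi(X;\fu)$, which is unchanged by lifting. So the unstable locus of the special
fiber has codimension at least $n+1$.

Choose $\eta$ on the generic fiber with $\Psi$ an isomorphism. We claim that $\eta$
and $\lambda$ extend over $W$. Let $A$ be the completed local ring of $C_W$ at the
generic point of the special fiber. By Steinberg's theorem \cite{St1}, in the form
valid for imperfect fields, torsors under a reductive group over the function field
of a curve over an algebraically closed field are trivial. So we may assume that
$\eta$ is trivial over the fraction field of $A$. Also $\G$ is quasi-split over the
residue field of $A$, and hence over $A$. A maximal split torus over the fraction
field therefore extends over $A$, and we can choose the trivialization so that
$\lambda$ takes values in it. This extends the pair over $A$. It extends uniquely, and
hence equivariantly, over the finitely many remaining points of the regular surface
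$E_W$, by purity for torsors under reductive groups \cite{CTS}.

We now have $\mathcal L$ and $\mathcal P$ over $W$, and an irreducible smooth stack
of $\mathcal L$-bundles with nonempty special fiber. Semistable bundles are dense in
that fiber. Otherwise it would have an unstable stratum of codimension zero, which
would lift to the generic fiber as above. So $\B_L$ has nonempty special fiber. In the
special fiber of $\B_P$, the zero section has codimension $n+1$, and so is a union of
irreducible components of the unstable locus. Near a general point the two coincide.
By contraction, such a point $\eta_0$ is minimally unstable.

Lift $\eta_0$ to a $W$-point of $\B_L$. We obtain a finite morphism from a weighted
projective space over $W$ to $\widetilde\M$. It has degree one by
Proposition~\ref{surj}, and so is an isomorphism. On the special fiber it factors as
$$\WP(\eta_0)\to\M'\to\widetilde\M\otimes\Bbbk,$$
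where $\M'$ is the moduli space of the special fiber of $\widetilde\B$. The second map
is a universal homeomorphism, so the first is a surjective closed immersion. Since
$\M'$ is reduced, it is an isomorphism. In particular $\M'$ is connected, so that
$\M'=\M$ and $\eta_0\in\B$.
\end{proof}

\subsection{Two examples}\label{examples}

We return to $\Cee$ and prove the two statements of sharpness in the introduction.

\begin{proposition} For $m=2$ and a form of $Sp(6)$, we have $\M\cong\Pee^3$, and
there is a minimally unstable $\eta$ with $\WP(\eta)=\Pee(1,1,2,2)$. For this $\eta$,
the morphism $\Psi$ is not an isomorphism.
\end{proposition}
\begin{proof} Consider vector bundles of rank six on $X$ with a symplectic form
taking values in $\omega$. At an orbifold point the two eigenspaces are Lagrangian. So
all such bundles are locally isomorphic, and they form one stack $\B$. Let
$\pi\colon E\to X$ be the quotient map. For $A\in\Pic^0E$, the bundle
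$\pi_*A\cong\pi_*A^{-1}$ has determinant $\omega$. Sums of three of these give a
morphism from $\Pee^3=\operatorname{Sym}^3(E/\pm1)$ to $\M$. Taking Jordan-H\"older
factors on $E$ gives a left inverse. In particular $n\geq3$.

Let $I\subseteq\scrO_E$ be the ideal of the origin, and let
$$\eta=I\oplus V_0\oplus(I^{-1}\otimes\omega),\qquad V_0=\pi_*A_1\oplus\pi_*A_2.$$
Then $\fg^1=V_0^*\otimes I$ has $h^1(X;\fg^1)=2$. Also $\fg^2=I^2\otimes\omega^{-1}$,
and $H^1(X;\fg^2)$ is dual to the span of $1$ and $\wp$. So $Z$ has weights $1,1,2,2$,
and the zero section of $\B_P$ has codimension four. By Proposition~\ref{surj}, $n=3$
and the zero section is a component of the unstable locus. Hence $\M\cong\Pee^3$, and
a general point of $\B_L$ is minimally unstable. But $\Pee(1,1,2,2)$ is singular.
\end{proof}

\begin{proposition} Let a finite group $\Gamma$ act faithfully on a smooth projective
curve $Y$ of genus $g\geq2$. There is a form of a special linear group on
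$[Y/\Gamma]$ with a moduli space which is not a weighted projective space.
\end{proposition}
\begin{proof} Replacing $Y$ by an \'etale cover which is Galois over the orbifold, we
may assume that $a=|\Gamma|(g-1)\geq2$. Let $V_1,V_2$ be the direct images on
$[Y/\Gamma]$ of two general line bundles of degree zero on $Y$. The translates of these
line bundles under $\Gamma$ are distinct, so the $V_i$ are stable and not isomorphic.
By Riemann-Roch on $Y$, both $\Ext^1(V_1,V_2)$ and $\Ext^1(V_2,V_1)$ have dimension
$a$. Take the group scheme $SL(V_1\oplus V_2)$. By the slice theorem, near the trivial
bundle its moduli space is \'etale locally the product of a smooth variety and the cone
over the Segre embedding of $\Pee^{a-1}\times\Pee^{a-1}$. This is not a finite quotient
singularity, since it has a nontrivial small resolution.
\end{proof}

\end{document}
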